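\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ev}{\mathbf{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\DD}{\mathrm{D}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\lM}{\underline{\mathcal{M}}}
\newcommand{\uM}{\overline{\mathcal{M}}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Smoothness of the carrying simplex for nonautonomous competitive systems of Carath\'eodory ODEs}
\author{Claude}
\date{Autonomous unpublished manuscript}
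\maketitle

\begin{abstract}
We study competitive systems $\dot x_i=x_ig_i(t,x)$ on $\RR^d_+$ with $g$ only measurable in time. We first extend the time-periodic carrying simplex of Baigent and Mierczy\'nski to systems with no periodicity or recurrence. Our main result is that for totally competitive systems the carrying simplex is of class $C^1$ in the interior of the orthant and of each face, and that a substitution $x_i=z_i^p$ makes it $C^1$ up to the boundary. If $\DD g$ is H\"older continuous in $x$, then $C^1$ improves to $C^{1,\alpha}$. No convexity and no condition on Lyapunov exponents is required. This settles the interior part of Hirsch's smoothness problem for totally competitive systems, autonomous ones included, and the proof also applies to competitive maps. Every nonzero solution is tracked exponentially by a solution on the simplex, and the dynamics on the simplex is conjugate to a replicator equation that is $C^1$ on the closed probability simplex. Examples show that strict monotonicity of $g$ does not suffice for smoothness, that there is no universal H\"older exponent, and that asymptotic phase can fail under weak competition.
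\end{abstract}

\section*{Introduction}

When several species draw on the same resources, each of them lowers the per capita growth rates of all. The classical model is the \emph{totally competitive} system
\[
\dot x_i=x_ig_i(x),\qquad \frac{\partial g_i}{\partial x_j}<0,\quad i,j=1,\dots,d,\quad x\in[0,\infty)^d .
\]
Hirsch \cite{H88} proved that, if such a system is dissipative and the origin repels, then all nonzero solutions approach an invariant unordered Lipschitz hypersurface. It has been known since \cite{Z} as the carrying simplex. The theory was later carried over to periodic systems and to maps \cite{Sm,WJ,H08,RH,MB}, and by Shen and Wang \cite{SW} to nonautonomous and random $C^1$ systems.

Recently Baigent and Mierczy\'nski \cite{BM} treated time-periodic systems under Carath\'eodory conditions, which admit seasonal models such as that of \cite{NWX}. They obtained a periodic family of Lipschitz carrying simplices, and a conjugacy between the dynamics on it and a reduced system with Lipschitz right-hand side.

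Hirsch \cite[p.~61]{H88} asked when the carrying simplex is smooth. Sufficient conditions were given by Brunovsk\'y \cite{Br}, Mierczy\'nski \cite{M94,M99a} and Bena\"{\i}m \cite{Be}. Jiang, Mierczy\'nski and Wang \cite{JMW} showed that it is a neatly embedded $C^1$ manifold with corners exactly when certain inequalities hold between Lyapunov exponents on its boundary. Mierczy\'nski \cite{M20} verified these inequalities for convex simplices. In general they can fail, and singularities on the boundary do occur \cite{M99b,JMW}.

Less is known inside the orthant. A theorem of Tere\v{s}\v{c}\'ak \cite{T} gives smoothness on the repulsion basin of an interior repeller in the simplex (see \cite[Sect.~1]{M99a}). Mierczy\'nski, Niu and Ruiz-Herrera \cite{MNR} obtained partial results near interior fixed points. Smoothness of the whole interior is recorded as an open problem in the introductions of \cite{M20} and \cite{MNR}, and we know of no later solution.

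In this paper we solve that problem for totally competitive systems, in a setting that extends \cite{BM}.
\begin{itemize}
\item Theorem~\ref{thm:existence} constructs the carrying simplex without periodicity, under hypotheses implied by those of \cite{BM}. Under total competition it gives asymptotic phase at a uniform exponential rate.
\item Theorem~\ref{thm:main}, the main result, shows that under total competition the simplex is always $C^1$ in the interior, and is $C^1$ up to the boundary in the coordinates $z_i=x_i^{1/p}$ for large $p$. Corollary~\ref{cor:maps} is the version for maps.
\item Theorem~\ref{thm:conjugacy} replaces the Lipschitz reduced system of \cite{BM} by a $C^1$ system on a fixed simplex.
\end{itemize}
Section~\ref{sec:examples} shows the limits of these statements. We do not treat systems in which $\partial g_i/\partial x_i$ may be positive away from equilibria, as is allowed in \cite{M99a}, nor random systems without uniform bounds.

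The general plan for proving smoothness is taken from \cite{T,M94,JMW}. Backward iterates of a vector tangent to an unordered invariant set never enter the interior of the positive cone, and a contraction property confines such vectors to a hyperplane. The obstacle has been that backward orbits may approach the boundary of the orthant, where strong monotonicity is lost. Our observation is that in logarithmic coordinates the backward map has derivative $I+B\diag[x]$, with the entries of $B$ between two positive constants. Some species is always abundant on the simplex, so this matrix has a uniformly positive column even on the boundary. Markov's classical estimate for products of stochastic matrices (see \cite{Se}) then supplies the contraction.

\section{Notation and definitions}

Throughout, $d\ge2$. We write $\norm{\cdot}$ for the maximum norm on $\RR^d$ and for the induced matrix norm, and $\norm{\cdot}_1$ for the $\ell_1$-norm. Put $C_+=[0,\infty)^d$, $C_{++}=(0,\infty)^d$, $K_M=[0,M]^d$ and $\Delta=\{x\in C_+:\norm{x}_1=1\}$. The standard basis is $\ev_1,\dots,\ev_d$, and $\ev=\sum_i\ev_i$. Let $\supp x=\{i:x_i\ne0\}$. The \emph{open faces} of $C_+$ are the sets $\{x\in C_+:\supp x=J\}$ with $J\neq\emptyset$.

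Products, powers, absolute values, exponentials and logarithms of vectors are taken coordinatewise. So are the relations $\le$ and $\ll$ (strict inequality in every coordinate), and $x<y$ means $x\le y$, $x\neq y$. Derivatives on $C_+$ are one-sided at the boundary, and $\DD$, $\partial_j$ refer to the space variables.

\begin{definition}[Radial graph, gauge]
A compact set $S\subset C_+\setminus\{0\}$ is a \emph{radial graph} if it meets each ray $\{\lambda u:\lambda>0\}$, $u\in\Delta$, exactly once. Its \emph{gauge} is the function $N\colon C_+\to[0,\infty)$ given by $N(0)=0$ and $x/N(x)\in S$ for $x\ne0$.
\end{definition}

\begin{definition}[Unordered sets]
A radial graph $S$ is \emph{weakly unordered} if there are no $x,y\in S$ and $\lambda\in(0,1)$ with $x\le\lambda y$. It is \emph{unordered} if there are no $x,y\in S$ with $x<y$.
\end{definition}

The gauge is homogeneous of degree one. It lies between two positive multiples of $\norm{x}$ and has a closed graph, so it is continuous. Hence radial projection is a homeomorphism of $S$ onto $\Delta$.

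Let $S$ be weakly unordered. Then $x\le y$ implies $N(x)\le N(y)$. Also, no two points of $S$ are related by $\ll$. Consequently, if $\Pi$ is the orthogonal projection along $\ev$, then for $x,y\in S$
\[
\norm{x-y}\le\max_i(x_i-y_i)-\min_i(x_i-y_i)\le2\norm{\Pi x-\Pi y},
\]
so $S$ is a Lipschitz graph over $\Pi(S)$.

\section{Competitive systems of ODEs}

We consider
\begin{equation}\label{eq:ODE}
\dot x_i=G_i(t,x):=x_ig_i(t,x),\qquad 1\le i\le d,\quad t\in\RR,\quad x\in C_+ .
\end{equation}
Fix $T>0$, which need not be a period. For a locally integrable function $\varphi$ put
\[
\lM[\varphi]=\inf_{t\in\RR}\int_t^{t+T}\varphi(\tau)\dd\tau,\qquad
\uM[\varphi]=\sup_{t\in\RR}\int_t^{t+T}\varphi(\tau)\dd\tau .
\]
Conditions on $g(t,\cdot)$ are required for almost every $t$. The following four hypotheses are assumed throughout.
\begin{enumerate}[leftmargin=36pt]
\item[H1] Each $g(\cdot,x)$ is measurable. For each $M>0$ there is a measurable $\nu_M\ge0$ with $L_M:=\uM[\nu_M]<\infty$ such that, for $x,y\in K_M$,
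\[
\norm{g(t,x)}\le\nu_M(t),\qquad \norm{g(t,x)-g(t,y)}\le\nu_M(t)\norm{x-y}.
\]
\item[H2] $\lM[g_i(\cdot,0)]>0$ for all $i$.
\item[H3] There is $M_0>0$ with $\uM[g_i(\cdot,M_0\ev_i)]<0$ for all $i$.
\item[H4] Each $g_i(t,\cdot)$ is non-increasing in every variable, and $\lM[\omega_{ii}^{M,\epsilon}]>0$ for all $i$ and all $M,\epsilon>0$, where
\[
\omega_{ij}^{M,\epsilon}(t)=\min_{x\in K_M}\bigl(g_i(t,x)-g_i(t,x+\epsilon\ev_j)\bigr).
\]
\end{enumerate}
The next three are used only where stated.
\begin{enumerate}[leftmargin=36pt]
\item[H4$'$] $\lM[\omega_{ij}^{M,\epsilon}]>0$ for all $i,j$ and all $M,\epsilon>0$.
\item[H5] (Total competition.) The map $g(t,\cdot)$ is $C^1$, and $\lM[\sigma_{ij}^M]>0$ for all $i,j$ and all $M>0$, where
\[
\sigma_{ij}^M(t)=\min_{x\in K_M}\bigl(-\partial_jg_i(t,x)\bigr).
\]
\item[H6] H5 holds, and for some $\gamma\in(0,1]$ the functions $\nu_M$ can be chosen so that $\norm{\DD g(t,x)-\DD g(t,y)}\le\nu_M(t)\norm{x-y}^\gamma$ on $K_M$.
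\end{enumerate}
Since $\omega_{ij}^{M,\epsilon}\ge\epsilon\sigma_{ij}^{M+\epsilon}$, H5 implies H4$'$.

\begin{remark}
The hypotheses of \cite{BM} imply H1--H4. There $g$ is $T$-periodic, so $\lM=\uM=\int_0^T$, and H1 and H2 are assumed. Further, $g(t,\cdot)$ is non-increasing, and $g_i(t,\cdot)$ is strictly decreasing in $x_i$ for $t$ in a set of positive measure. On that set $\omega_{ii}^{M,\epsilon}>0$ by compactness, which gives H4. The strong competition hypothesis of \cite{BM} gives H4$'$ in the same way. Finally, \cite{BM} assumes either $g_i(t,M\ev_i)\le0$ or the existence of a positive periodic solution $\psi_i\ev_i$ on each axis, in which case $\int_0^Tg_i(t,\psi_i(t)\ev_i)\dd t=0$. So H3 holds with any $M_0>M$, respectively any $M_0>\max_{i,t}\psi_i(t)$.

For autonomous $C^1$ systems, H5 just says that $\partial_jg_i<0$. A Lotka--Volterra system $g_i=b_i(t)-\sum_ja_{ij}(t)x_j$ with $a_{ij}\ge0$ satisfies all the hypotheses if $\uM[\abs{b_i}]$, $\uM[a_{ij}]$ are finite and $\lM[b_i]$, $\lM[a_{ij}]$ are positive. Thus competition may be switched off for whole seasons.
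\end{remark}

Extend $g$ to $\RR\times\RR^d$ by $g(t,x)=g(t,\abs{x})$. By the Carath\'eodory theory \cite[Sect.~I.5]{Hale}, there is a unique noncontinuable solution $\Phi(\cdot;s,x)$ with value $x$ at time $s$. The map $\Phi$ is continuous on its open domain, and a solution is unbounded near any finite endpoint of its interval of existence. Every solution satisfies
\begin{equation}\label{eq:exp}
x(t)=x(s)\exp\int_s^tg(\tau,x(\tau))\dd\tau ,
\end{equation}
so $C_+$ is invariant and $\supp x(t)$ is constant. We consider only solutions in $C_+$, and we often omit the argument $t$ of $g$.

\section{Properties of the process $\Phi$}

\subsection{Bounds on solutions}

\begin{lemma}\label{lm:bounds}
There are $c_0>0$, $C_0\ge1$ and $0<r_*<M_*$ such that every solution on $[s,t]$ satisfies
\[
\min\{r_*,\,C_0^{-1}e^{c_0(t-s)}\norm{x(s)}\}\le\norm{x(t)}\le\max\{M_*,\,C_0e^{-c_0(t-s)}\norm{x(s)}\}.
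\]
In particular, solutions exist for all forward time.
\end{lemma}

\begin{proof}
By H1 and H2 there is $\rho\in(0,M_0)$ with $\lM[g_i(\cdot,\rho\ev)]>0$ for all $i$. Cutting an interval into pieces of length $T$ and a remainder, we find $c_0$ and $C_0$ such that, for all $i$ and all $s\le t$,
\[
\exp\int_s^tg_i(\tau,\rho\ev)\dd\tau\ge C_0^{-1}e^{c_0(t-s)},\qquad
\exp\int_s^tg_i(\tau,M_0\ev_i)\dd\tau\le C_0e^{-c_0(t-s)} .
\]
Put $r_*=\rho/C_0$ and $M_*=C_0M_0$.

If $x_i(t)>M_0$, take the least $t_1\in[s,t]$ with $x_i>M_0$ on $(t_1,t]$. By H4 and \eqref{eq:exp}, $x_i(t)\le C_0e^{-c_0(t-t_1)}x_i(t_1)$. Either $t_1=s$ or $x_i(t_1)=M_0$, and the upper bound follows.

If $\norm{x(t)}<\rho$, take the least $t_1\in[s,t]$ with $\norm{x}<\rho$ on $(t_1,t]$. Then $x(t)\ge C_0^{-1}e^{c_0(t-t_1)}x(t_1)$. Either $t_1=s$ or $\norm{x(t_1)}=\rho$, and the lower bound follows.
\end{proof}

\subsection{Ordered pairs of solutions}

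The next lemma is the Kamke--M\"uller comparison principle in reversed time; compare \cite[Sect.~3.3]{BM}.

\begin{lemma}\label{lm:retro}
Let $y(\cdot)$ be a solution on $[s,t]$, and let $x(\cdot)$ be a noncontinuable solution with $x(t)\le y(t)$. Then $x(\cdot)$ exists on $[s,t]$ and $x\le y$ there. For $i\in\supp x$ the function $w_i:=\log(y_i/x_i)$ is non-negative and non-increasing on $[s,t]$.
\end{lemma}

\begin{proof}
Take an interval $[s',t]\subset[s,t]$ on which both solutions exist, and $M$ such that both lie in $K_M$ there. Put $m=\sum_i(x_i-y_i)^+$, and let $x\vee y$ be the coordinatewise maximum. By H4 and H1, $g_i(y)-g_i(x)\le g_i(y)-g_i(x\vee y)\le\nu_Mm$. So, almost everywhere on the set where $x_i>y_i$,
\[
-(\dot x_i-\dot y_i)=-(x_i-y_i)g_i(x)+y_i\bigl(g_i(y)-g_i(x)\bigr)\le(1+M)\nu_Mm .
\]
Hence $-\dot m\le d(1+M)\nu_Mm$ almost everywhere. As $m(t)=0$, Gronwall's inequality gives $m=0$ on $[s',t]$. Since $0\le x\le y$, the solution $x(\cdot)$ cannot blow up in $[s,t]$. Finally, $\dot w_i=g_i(y)-g_i(x)\le0$.
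\end{proof}

\begin{lemma}\label{lm:drop}
For $M,\epsilon>0$ there is $\delta=\delta(M,\epsilon)>0$, and under \textup{H5} there is $a_M>0$, with the following properties. Let $t\in\RR$, let $x\le y$ be solutions in $K_M$ on $[t-T,t]$, and let $i\in\supp x$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $y_i(t)-x_i(t)\ge\epsilon$, then $w_i(t-T)-w_i(t)\ge\delta$.
\item Under \textup{H4$'$}, the same conclusion holds whenever $\norm{y(t)-x(t)}\ge\epsilon$.
\item Under \textup{H5}, $w_i(t-T)-w_i(t)\ge a_M\norm{y(t)-x(t)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $y_j(t)-x_j(t)\ge\epsilon>0$, and let $\tau\in[t-T,t]$. The ratio $x_j/y_j$ is non-decreasing, and $y_j(\tau)\ge e^{-L_M}y_j(t)$ by \eqref{eq:exp}. Writing $y_j-x_j=y_j(1-x_j/y_j)$, we obtain $y(\tau)\ge x(\tau)+\epsilon'\ev_j$ with $\epsilon'=e^{-L_M}\epsilon$. Therefore
\[
w_i(t-T)-w_i(t)=\int_{t-T}^t\bigl(g_i(x)-g_i(y)\bigr)\dd\tau\ge\lM[\omega_{ij}^{M,\epsilon'}].
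\]
This proves (a) and (b). Under H5 the integrand is at least $\epsilon'\sigma_{ij}^M$, and taking $\epsilon=\norm{y(t)-x(t)}$ gives (c).
\end{proof}

\begin{lemma}\label{lm:squeeze}
For $0<r<M$ and $\eta>0$ there is an integer $n_0$ with the following property. For no $t$ are there solutions $x,y$ on $[t-n_0T,t]$ such that $\norm{x}\ge r$ and $\norm{y}\le M$ on this interval and $x(t)\le e^{-\eta}y(t)$.
\end{lemma}

\begin{proof}
Suppose such solutions exist. By Lemma~\ref{lm:retro}, $x\le y$ and $w_i\ge\eta$ on the whole interval, for all $i\in\supp x$. At each time $t_k=t-kT$, $0\le k<n_0$, choose $i$ with $x_i(t_k)\ge r$. For this $i$ we have $w_i(t_k)\le\log(M/r)$ and $y_i(t_k)-x_i(t_k)\ge r\eta$. Hence $w_i(t_{k+1})\ge w_i(t_k)+\delta$, where $\delta=\delta(M,r\eta)$.

As $w_i$ is monotone, an index chosen $m$ times satisfies $(m-1)\delta\le\log(M/r)$. Thus $n_0\le d\bigl(1+\delta^{-1}\log(M/r)\bigr)$, and any larger $n_0$ has the required property.
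\end{proof}

\section{The nonautonomous carrying simplex}

\begin{definition}[Carrying simplex]
Let $\Gamma_t$ be the set of $x\in C_+$ for which $\Phi(\cdot;t,x)$ is defined and bounded on $(-\infty,t]$. The \emph{carrying simplex} $\Sigma_t$ consists of those $x\in\Gamma_t$ for which this solution is also bounded away from $0$ on $(-\infty,t]$.
\end{definition}

If $g$ is periodic or autonomous, then so are the families $\Gamma_t$ and $\Sigma_t$. In the periodic case they coincide with those of \cite{BM}, by the characterizations given there in Sections~5 and~6. Monotone ratios, and the nested sets used for part (iv) below, are standard tools in the autonomous and periodic theories; see \cite{H88,WJ,RH}.

\begin{theorem}\label{thm:existence}
Assume \textup{H1--H4}.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Each $\Sigma_t$ is a weakly unordered radial graph in $\{r_*\le\norm{x}\le M_*\}$, and it is unordered under \textup{H4$'$}. Its gauge $N_t(x)$ is continuous in $(t,x)$, and $\Gamma_t=\{N_t\le1\}$. The set $\Gamma_t\setminus\Sigma_t$ consists of those $x$ for which $\Phi(\tau;t,x)\to0$ as $\tau\to-\infty$.
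\item $\Phi(t;s,\cdot)$ maps $\Sigma_s$ homeomorphically onto $\Sigma_t$, and $\Gamma_s$ onto $\Gamma_t$.
\item As $\tau\to\infty$, $N_{s+\tau}(\Phi(s+\tau;s,x))\to1$, uniformly in $s\in\RR$ and in $x$ from compact subsets of $C_+\setminus\{0\}$. The upper limit is at most $1$ uniformly in $s$ and in $x$ from bounded sets.
\item For each $x\in\Gamma_s\setminus\{0\}$, and under \textup{H4$'$} for each $x\in C_+\setminus\{0\}$, there is $y\in\Sigma_s$ with $\norm{\Phi(t;s,x)-\Phi(t;s,y)}\to0$ as $t\to\infty$.
\item Under \textup{H5} there is $c>0$, and for each compact $X\subset C_+\setminus\{0\}$ there is $C_X$, such that for all $s\in\RR$ and $x\in X$ the point $y$ can be chosen with
\[
\norm{\Phi(t;s,x)-\Phi(t;s,y)}\le C_Xe^{-c(t-s)},\qquad t\ge s .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(i), (ii). Let $s\to-\infty$ in Lemma~\ref{lm:bounds}. We see that $\Gamma_t$ consists of the values at time $t$ of the solutions on $\RR$ with $\norm{x}\le M_*$. Likewise, $\Sigma_t$ consists of the values of those with $r_*\le\norm{x}\le M_*$. This gives (ii). By continuous dependence, the sets $\{(t,x):x\in\Gamma_t\}$ and $\{(t,x):x\in\Sigma_t\}$ are closed.

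If a solution has $\norm{x(\tau)}<r_*$ for some $\tau$, then Lemma~\ref{lm:bounds} gives $\norm{x(s)}\le C_0r_*e^{-c_0(\tau-s)}$ for $s\le\tau$. So the solution exists on $(-\infty,\tau]$ and tends to $0$ at $-\infty$. Hence $\Gamma_t\setminus\Sigma_t$ is the set of points whose solutions visit $\{\norm{x}<r_*\}$ at some time $\tau\le t$. This set is open in $C_+$, contains $0$, and has the stated description.

By Lemma~\ref{lm:retro}, $0\le x\le y\in\Gamma_t$ implies $x\in\Gamma_t$. So the compact set $\Gamma_t$ meets each ray in a segment, whose outer endpoint lies in $\Sigma_t$ because $\Gamma_t\setminus\Sigma_t$ is open. By Lemma~\ref{lm:squeeze}, the relation $x\le\lambda y$ with $x,y\in\Sigma_t$ and $\lambda<1$ is impossible. Thus $\Sigma_t$ is a weakly unordered radial graph and $\Gamma_t=\{N_t\le1\}$. The function $(t,x)\mapsto N_t(x)$ lies between $\norm{x}/M_*$ and $\norm{x}/r_*$ and has a closed graph, so it is continuous.

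Assume H4$'$, and suppose $x(t)<y(t)$ with both points in $\Sigma_t$. Lemma~\ref{lm:drop}(b) gives $w_i(t-T)>0$ for all $i\in\supp x$. Then $x(t-T)\le\lambda y(t-T)$ for some $\lambda<1$, a contradiction.

(iii). Let $x(s)$ lie in a compact subset of $C_+\setminus\{0\}$. By Lemma~\ref{lm:bounds}, $r\le\norm{x(t)}\le M$ for $t\ge s$, where $r\le r_*$ and $M\ge M_*$ depend only on that subset. Fix $t\geq s$, and let $z(\cdot)$ be the solution with $z(t)=x(t)/N_t(x(t))\in\Sigma_t$. If $\abs{\log N_t(x(t))}\ge\eta$, then $x(t)\le e^{-\eta}z(t)$ or $z(t)\le e^{-\eta}x(t)$. In both cases Lemma~\ref{lm:squeeze} gives $t-s<n_0T$. The second case uses no lower bound on $\norm{x}$, which proves the last assertion.

(iv). Put $x(t)=\Phi(t;s,x)$, and for $t\ge s$ define
\[
Y_t=\begin{cases}
\{y\in\Sigma_s:\supp y\subset\supp x,\ \Phi(t;s,y)\ge x(t)\}&\text{if }x\in\Gamma_s,\\
\{y\in\Sigma_s:\Phi(t;s,y)\le x(t)\}&\text{if }x\notin\Gamma_s .
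\end{cases}
\]
These sets are compact, and they decrease with $t$ by Lemma~\ref{lm:retro}. By (i) and (ii), $Y_t$ contains the preimage of $x(t)/N_t(x(t))$. So there is $y\in\bigcap_tY_t$, and $x(\cdot)$ and $\Phi(\cdot;s,y)$ form a bounded ordered pair on $[s,\infty)$.

For each $i$ in the support of the smaller solution, $w_i$ is non-negative and non-increasing, so $w_i(t-T)-w_i(t)\to0$. If $x\in\Gamma_s$, the two supports agree, and Lemma~\ref{lm:drop}(a) shows that the difference of the solutions tends to $0$. Under H4$'$ the same follows in both cases from Lemma~\ref{lm:drop}(b), applied to a single such $i$.

(v). Denote the ordered pair from (iv) by $\underline x\le\overline x$. By Lemma~\ref{lm:bounds} there is $\tau_X$ such that both solutions lie in $\{r_*\le\norm{x}\le M_*\}$ for $t\ge s+\tau_X$. For such $t$ put
\[
D(t)=\norm{\overline x(t)-\underline x(t)},\qquad E(t)=\sum_{k\ge0}D(t+kT),\qquad a=a_{M_*}.
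\]
Choose $i$ with $\underline x_i(t)\ge r_*$. Summing Lemma~\ref{lm:drop}(c) over the intervals $[t+(k-1)T,t+kT]$, $k\ge1$, gives $w_i(t)\ge aE(t+T)$. Hence
\[
M_*\ge D(t)\ge\underline x_i(t)\bigl(e^{w_i(t)}-1\bigr)\ge r_*aE(t+T).
\]
Since $E(t)=D(t)+E(t+T)$, we get $E(t)\le M_*+M_*/(r_*a)$ and $E(t)\ge(1+r_*a)E(t+T)$. As $D\le E$, the estimate follows for $t\ge s+\tau_X$ with $c=T^{-1}\log(1+r_*a)$. On $[s,s+\tau_X]$ both solutions are bounded in terms of $X$ alone.
\end{proof}

\section{Smoothness of the carrying simplex}

\subsection{Sequences of backward maps}

We first prove an abstract statement that covers both differential equations and maps. Let $0<r<M$ and $0<a\le b$, with $b\ge1$. We consider the following assumptions.
\begin{enumerate}[leftmargin=36pt]
\item[(A1)] $S_0,S_1,\dots$ are weakly unordered radial graphs in $\{r\le\norm{x}\le M\}$.
\item[(A2)] For $n\ge1$, $h_n$ is a $C^1$ map into $\RR^d$ defined on a neighbourhood of $S_{n-1}$ in $C_+$, and $Q_n(x):=x\exp h_n(x)$ maps $S_{n-1}$ into $S_n$.
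\item[(A3)] On $S_{n-1}$, $\norm{h_n}\le b$ and all entries of $\DD h_n$ lie in $[a,b]$.
\end{enumerate}
For H\"older estimates we add, with $\gamma\in(0,1]$:
\begin{enumerate}[leftmargin=36pt]
\item[(A4)] $\norm{Q_n(x)-Q_n(y)}\le b\norm{x-y}$ and $\norm{\DD h_n(x)-\DD h_n(y)}\le b\norm{x-y}^\gamma$ for $x,y\in S_{n-1}$.
\end{enumerate}
All constants in this subsection depend only on $d,r,M,a,b,\gamma$ and, once it is introduced, on $p$.

\begin{proposition}\label{prop:gauge}
Assume \textup{(A1)--(A3)}, and let $N$ be the gauge of $S_0$. Then $N$ is $C^1$ on $C_{++}$. More precisely, there are a continuous map $\pi\colon S_0\to\Delta$ and constants $\beta\in(0,1)$, $C\ge1$ such that
\begin{align}
x_j\,\partial_jN(x)&=N(x)\,\pi_j\bigl(x/N(x)\bigr),&&x\in C_{++},\label{eq:gradient}\\
C^{-1}x_j&\le\pi_j(x)\le Cx_j^\beta,&&x\in S_0 .\label{eq:pi-bounds}
\end{align}
Under \textup{(A4)}, $\pi$ is H\"older continuous on $S_0$.
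\end{proposition}

\begin{proof}
For $x\in S_0$ put $x^{(0)}=x$ and $x^{(n)}=Q_n(x^{(n-1)})\in S_n$. Define
\[
A_n=I+\DD h_n(x^{(n-1)})\diag[x^{(n-1)}],\qquad W_n=A_n\cdots A_1,\qquad v^{(n)}=W_n\ev,
\]
with $W_0=I$. These matrices are non-negative and depend continuously on $x\in S_0$, boundary points included. Moreover $\norm{A_n}\le\Lambda:=1+dbM$. If $x\gg0$, then $W_n$ is the derivative at $u=\log x$ of the map $u\mapsto\log(Q_n\circ\dots\circ Q_1)(e^u)$.

\emph{Step 1. The coordinates of $v^{(n)}$ are comparable.} By (A3), each coordinate of $v^{(n)}-v^{(n-1)}$ lies between $a$ and $b$ times the scalar product $x^{(n-1)}\cdot v^{(n-1)}$. With $s_n=\sum_{k<n}x^{(k)}\cdot v^{(k)}$, we get $1+as_n\le v^{(n)}_i\le1+bs_n$ for all $i$. Hence
\begin{equation}\label{eq:comparable}
v^{(n)}\ge\ev,\qquad \min_iv_i^{(n)}\ge\frac ab\max_iv_i^{(n)} .
\end{equation}

\emph{Step 2. Construction of $\pi$.} The matrices
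\[
P_n=\diag[v^{(n)}]^{-1}A_n\diag[v^{(n-1)}],\qquad U_n=P_n\cdots P_1=\diag[v^{(n)}]^{-1}W_n
\]
are non-negative with row sums $1$; we put $U_0=I$. Since $v_i^{(n)}\le\Lambda\max_kv_k^{(n-1)}$, \eqref{eq:comparable} gives
\begin{equation}\label{eq:column}
(P_n)_{ij}\ge a\,x_j^{(n-1)}\frac{v_j^{(n-1)}}{v_i^{(n)}}\ge\kappa_0\,x_j^{(n-1)},\qquad\kappa_0:=\frac{a^2}{b\Lambda}.
\end{equation}
By (A1), some $j$ has $x_j^{(n-1)}\ge r$. All entries of the $j$th column of $P_n$ are then at least $\kappa:=\kappa_0r\in(0,1)$. Put $\theta=1-\kappa$. For any $\xi\in\RR^d$, all coordinates of $P_n\xi$ lie in the interval
\[
\kappa\xi_j+\theta\,[\min_k\xi_k,\max_k\xi_k]\subset[\min_k\xi_k,\max_k\xi_k].
\]
Apply this to the columns of $U_{n-1}$. For each $j$, the intervals $[\min_i(U_n)_{ij},\max_i(U_n)_{ij}]$ are nested and have length at most $\theta^n$. Let $\pi_j(x)$ be their common point, so that
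\begin{equation}\label{eq:limit}
\abs{(U_n)_{ij}-\pi_j(x)}\le\theta^n\qquad\text{for all }i,j\text{ and }n\ge0 .
\end{equation}
Then $\pi(x)\in\Delta$, and $\pi$ is continuous as a uniform limit. By \eqref{eq:column}, $\pi_j(x)\ge\min_i(P_1)_{ij}\ge\kappa_0x_j$, which is the lower bound in \eqref{eq:pi-bounds}.

\emph{Step 3. Differentiability.} Put $\ell(u)=\log N(e^u)$ for $u\in\RR^d$. This function is non-decreasing and satisfies $\ell(u+\lambda\ev)=\ell(u)+\lambda$. Hence $\abs{\ell(u')-\ell(u)}\le\norm{u'-u}$.

Fix $u$ with $\ell(u)=0$, so that $x=e^u\in S_0$. Suppose that $\epsilon_m\searrow0$, $\xi_m\to\xi$ and $\ell(u+\epsilon_m\xi_m)/\epsilon_m\to\lambda$. We claim that $\lambda=\pi(x)\cdot\xi$. The points
\[
y_m=\exp\bigl(u+\epsilon_m\xi_m-\ell(u+\epsilon_m\xi_m)\ev\bigr)
\]
lie in $S_0$, and $\log y_m=u+\epsilon_m(\xi-\lambda\ev)+o(\epsilon_m)$. So, for each fixed $n$,
\[
\log y_m^{(n)}-\log x^{(n)}=\epsilon_m\diag[v^{(n)}]\,U_n(\xi-\lambda\ev)+o(\epsilon_m)\qquad\text{as }m\to\infty .
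\]
By \eqref{eq:limit}, $U_n(\xi-\lambda\ev)\to(\pi(x)\cdot\xi-\lambda)\ev$ as $n\to\infty$. If the claim is false, fix $n$ so large that all coordinates of $U_n(\xi-\lambda\ev)$ are nonzero and of the same sign. For large $m$, the points $y_m^{(n)}$ and $x^{(n)}$ of $S_n$ are then related by $\ll$. This contradicts (A1) and proves the claim.

The difference quotients of $\ell$ are bounded and the unit sphere is compact. The claim therefore shows that $\ell$ is differentiable at $u$ with gradient $\pi(x)$. Translating along $\ev$, we obtain $\nabla\ell(u)=\pi(e^u/N(e^u))$ for every $u\in\RR^d$. The right-hand side is continuous, so $\ell$ is $C^1$ and \eqref{eq:gradient} holds.

\emph{Step 4. Decay of $\pi_j$ near $x_j=0$.} For $K>1$ and $\epsilon\in[0,1]$ we have
\begin{equation}\label{eq:interpolation}
\inf_{n\ge0}(\theta^n+K^n\epsilon)\le(1+K/\theta)\,\epsilon^{\beta(K)},\qquad\beta(K):=\frac{\log(1/\theta)}{\log(K/\theta)} .
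\end{equation}
This is clear for $\epsilon=0$. For $\epsilon>0$ take the least $n\ge0$ with $(\theta/K)^n\le\epsilon$; then $\theta^n\le\epsilon^{\beta(K)}$ and $K^n\epsilon\le(K/\theta)\theta^n$.

By (A3), $\norm{A_n\ev_j-\ev_j}\le bx_j^{(n-1)}\le be^{b(n-1)}x_j$. Also
\[
W_n\ev_j-\ev_j=A_n(W_{n-1}\ev_j-\ev_j)+(A_n\ev_j-\ev_j).
\]
With $K_1=\Lambda+b+e^b$, induction gives $\norm{W_n\ev_j-\ev_j}\le K_1^nx_j$. Take any $i\ne j$. By \eqref{eq:limit} and \eqref{eq:comparable},
\[
\pi_j(x)\le\theta^n+(W_n)_{ij}\le\theta^n+K_1^nx_j\qquad\text{for all }n\ge0 .
\]
For $x_j\le1$, \eqref{eq:interpolation} yields the upper bound in \eqref{eq:pi-bounds} with $\beta=\beta(K_1)$. For $x_j>1$ that bound is trivial.

\emph{Step 5. H\"older continuity.} Assume (A4), and let $x,y\in S_0$. Then $\norm{x^{(k)}-y^{(k)}}\le b^k\norm{x-y}$, so $\norm{A_k(x)-A_k(y)}\le C_1b^k\norm{x-y}^\gamma$ for a constant $C_1$. Replacing the factors of $W_n$ one at a time gives
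\[
\norm{W_n(x)-W_n(y)}\le nC_1b^n\Lambda^{n-1}\norm{x-y}^\gamma\le K_2^n\norm{x-y}^\gamma
\]
for a suitable $K_2>1$. The matrix $U_n$ arises from $W_n$ by dividing each row by its sum, which is at least $1$. Hence $\norm{U_n(x)-U_n(y)}\le2\norm{W_n(x)-W_n(y)}$. By \eqref{eq:limit},
\[
\norm{\pi(x)-\pi(y)}\le2\bigl(\theta^n+K_2^n\norm{x-y}^\gamma\bigr)\qquad\text{for all }n\ge0 .
\]
By \eqref{eq:interpolation}, $\pi$ is H\"older continuous with exponent $\gamma\beta(K_2)$.
\end{proof}

\begin{proposition}\label{prop:power}
Assume \textup{(A1)--(A3)}, and let $p\ge2/\beta$. Then $\widehat N(z):=N(\abs{z}^p)^{1/p}$ is $C^1$ on $\RR^d\setminus\{0\}$, and $\partial_j\widehat N=0$ where $z_j=0$. Under \textup{(A4)}, $\nabla\widehat N$ is locally H\"older continuous on $\RR^d\setminus\{0\}$.
\end{proposition}

\begin{proof}
For $z\ne0$ put $\chi(z)=\abs{z}^p/\widehat N(z)^p\in S_0$ and $\phi_j(z)=\widehat N(z)\,\pi_j(\chi(z))$. By \eqref{eq:gradient}, $\partial_j\widehat N=\phi_j/z_j$ off the coordinate hyperplanes. Since $p\beta\ge2$, \eqref{eq:pi-bounds} gives $\abs{\phi_j(z)}\le C'z_j^2$ on compact subsets of $\RR^d\setminus\{0\}$. So the function $\psi_j=\phi_j/z_j$, extended by $0$ where $z_j=0$, is continuous on $\RR^d\setminus\{0\}$, and locally $\abs{\psi_j(z)}\le C'\abs{z_j}$.

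Let $z,z'$ lie in a closed ball not containing $0$. If $z$ has no zero coordinate, the segment from $z$ to $z'$ meets the coordinate hyperplanes in finitely many points. As $\widehat N$ is continuous,
\[
\widehat N(z')-\widehat N(z)=\int_0^1\psi\bigl(z+\lambda(z'-z)\bigr)\cdot(z'-z)\dd\lambda .
\]
By continuity this identity holds for all $z,z'$ in the ball. Thus $\widehat N$ is $C^1$ and $\nabla\widehat N=\psi$.

Now assume (A4), and let $\alpha_0\le1$ be a H\"older exponent of $\pi$. Since $\chi$ is $C^1$, $\phi_j$ is $\alpha_0$-H\"older on the ball. Suppose $\delta:=\norm{z-z'}\le1$ and, without loss of generality, $\abs{z_j'}\le\abs{z_j}$. If $\abs{z_j}\le\delta^{\alpha_0/2}$, then $\abs{\psi_j(z)}$ and $\abs{\psi_j(z')}$ are both at most $C'\delta^{\alpha_0/2}$. Otherwise
\[
\abs{\psi_j(z)-\psi_j(z')}\le\frac{\abs{\phi_j(z)-\phi_j(z')}+\abs{\psi_j(z')}\,\abs{z_j-z_j'}}{\abs{z_j}}\le C''\delta^{\alpha_0/2}+C'\delta .
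\]
So $\psi$ is locally H\"older continuous with exponent $\alpha_0/2$.
\end{proof}

\subsection{Verification of the assumptions for $\Phi$}

\begin{lemma}\label{lm:verify}
Assume \textup{H5}, and fix $t_0\in\RR$. The sets $S_n=\Sigma_{t_0-nT}$ and the maps $Q_n=\Phi(t_0-nT;t_0-(n-1)T,\cdot)$ satisfy \textup{(A1)--(A3)}, and under \textup{H6} they satisfy \textup{(A4)}. The constants do not depend on $t_0$.
\end{lemma}

\begin{proof}
(A1) and the inclusion in (A2) follow from Theorem~\ref{thm:existence}. Fix $t=t_0-(n-1)T$, and put $M=M_*+1$ and $L=L_M$. Let $O$ be the set of $x\in C_+$ such that $x(\tau)=\Phi(\tau;t,x)$ exists and has norm less than $M$ on $[t-T,t]$. It is open in $C_+$ and contains $\Sigma_t$. By \eqref{eq:exp}, $Q_n(x)=x\exp h(x)$ on $O$, where
\[
h(x)=-\int_{t-T}^tg(\tau,x(\tau))\dd\tau,\qquad\norm{h}\le L .
\]
For $x,y\in O$ we have $y(\tau)-x(\tau)=Z(\tau;x,y)(y-x)$, where $Z$ solves
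\[
\dot Z=BZ,\quad Z(t)=I,\qquad B(\tau;x,y)=\int_0^1\DD G\bigl(\tau,(1-\lambda)x(\tau)+\lambda y(\tau)\bigr)\dd\lambda .
\]
On $K_M$ we have $\norm{\DD g}\le\nu_M$ and $\norm{\DD G}\le(1+M)\nu_M$. Hence $\norm{Z}\le e^{(1+M)L}$, and this is a Lipschitz constant for $Q_n$. By dominated convergence, $B(\cdot;x,y)$ depends continuously on $(x,y)$ in $L^1$. So $Z$ is continuous in $(x,y)$, uniformly in $\tau$. The same mean value formula applied to $g$ now shows that $h$ is $C^1$ on $O$, with
\begin{equation}\label{eq:Dh}
\DD h(x)=\int_{t-T}^t\bigl(-\DD g(\tau,x(\tau))\bigr)Z(\tau;x,x)\dd\tau .
\end{equation}
In particular, $\norm{\DD h}\le Le^{(1+M)L}$.

The matrix $\nu_MI-\DD G=(\nu_MI-\diag[g])-\diag[x]\DD g$ has non-negative entries. Integrating the linear equation backwards from $t$, we find that $Z(\tau;x,x)\ge e^{-L}I$ entrywise for $\tau\in[t-T,t]$. Since $-\DD g$ is non-negative as well, \eqref{eq:Dh} and H5 give
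\[
\partial_jh_i(x)\ge e^{-L}\,\lM[\sigma_{ij}^M]>0 .
\]
This proves (A2) and (A3).

Under H6, $\DD G(\tau,\cdot)$ is $\gamma$-H\"older on $K_M$, with constant a fixed multiple of $\nu_M(\tau)$. Gronwall's inequality gives $\norm{Z(\tau;x,x)-Z(\tau;y,y)}\le C\norm{x-y}^\gamma$. By \eqref{eq:Dh} and H6, an estimate of the same form holds for $\DD h$. This is (A4).
\end{proof}

\subsection{The main result}

\begin{theorem}\label{thm:main}
Assume \textup{H1--H5}. There are $\beta\in(0,1)$ and $C\ge1$ such that the following holds for every $t\in\RR$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The gauge $N_t$ is $C^1$ on $C_{++}$, and its restriction to each open face is $C^1$. Thus $\Sigma_t$ meets $C_{++}$, and each open face, in a $C^1$ hypersurface of that set. On $\Sigma_t\cap C_{++}$ the normal vector $\nabla N_t$ satisfies
\[
C^{-1}\le\partial_jN_t(x)\le Cx_j^{\beta-1},\qquad1\le j\le d .
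\]
\item For $p\ge2/\beta$ the function $\widehat N_t(z)=N_t(\abs{z}^p)^{1/p}$ is $C^1$ on $\RR^d\setminus\{0\}$. The set
\[
\widehat\Sigma_t=\{z\in\RR^d:\abs{z}^p\in\Sigma_t\}
\]
is a compact $C^1$ hypersurface without boundary. It is diffeomorphic to the sphere by radial projection and meets the coordinate hyperplanes orthogonally.
\item Under \textup{H6} there is $\alpha>0$ such that $C^1$ may be replaced in \textup{(i)} and \textup{(ii)} by locally $C^{1,\alpha}$. The exponent and the local H\"older constants do not depend on $t$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lm:verify}, Propositions~\ref{prop:gauge} and~\ref{prop:power} apply with $S_0=\Sigma_t$, with constants independent of $t$. They give the regularity of $\widehat N_t$, the orthogonality, and the bounds on $\partial_jN_t$. On an open face we have $N_t(x)=\widehat N_t(x^{1/p})^p$, and $x\mapsto x^{1/p}$ is smooth there. This gives the regularity of $N_t$ on open faces. Both $N_t$ and $\widehat N_t$ are homogeneous of degree one, so their radial derivatives do not vanish. Hence their level sets $\{N_t=1\}$ and $\{\widehat N_t=1\}$ are hypersurfaces of the same class, transverse to the rays.
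\end{proof}

The same argument applies to maps that do not come from differential equations.

\begin{corollary}\label{cor:maps}
Let $\Sigma$ be a weakly unordered radial graph, and let $f$ be a $C^1$ map into $\RR^d$ defined on a neighbourhood of $\Sigma$ in $\RR^d$. Suppose that $F(x)=xf(x)$ maps $\Sigma$ bijectively onto itself. Suppose also that at each $x\in\Sigma$ we have $f(x)\gg0$, all entries of $\DD f(x)$ are negative, and $\DD F(x)$ has a non-negative inverse. Then $\Sigma$ satisfies \textup{(i)} and \textup{(ii)} of Theorem~\ref{thm:main}. If $\DD f$ is locally H\"older continuous, it also satisfies \textup{(iii)}.
\end{corollary}

\begin{proof}
The map $F$ is injective on the compact set $\Sigma$ and is a local diffeomorphism at each of its points. So it is a diffeomorphism between two neighbourhoods of $\Sigma$, and we may assume $f\gg0$ on its domain. Its inverse has the form $Q(y)=y\exp h(y)$ with $h=-\log f\circ Q$. For $x\in\Sigma$,
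\[
\DD h(F(x))=\diag[f(x)]^{-1}\bigl(-\DD f(x)\bigr)\DD F(x)^{-1}.
\]
Every column of $\DD F(x)^{-1}$ is non-negative and nonzero, so all entries of $\DD h$ are positive on $\Sigma$. By compactness, (A1)--(A3) hold with $S_n=\Sigma$ and $Q_n=Q$, and so does (A4) when $\DD f$ is locally H\"older continuous. We conclude as in Theorem~\ref{thm:main}.
\end{proof}

By the Neumann series, $\DD F(x)^{-1}$ exists and is non-negative whenever the non-negative matrix $[-x_i\partial_jf_i/f_i]$ has spectral radius less than one. This is the usual condition in existence criteria for carrying simplices of maps; see \cite{H08,RH}.

\section{Conjugacy to a smooth replicator equation}

Assume H5, fix $p\ge2/\beta$, and define $\chi_t\colon\Delta\to\Sigma_t$ by $\chi_t(q)=q^p/N_t(q^p)$.

\begin{theorem}\label{thm:conjugacy}
The map $\chi_t$ is a homeomorphism, is $C^1$ on the closed simplex $\Delta$, and restricts to a $C^1$ diffeomorphism between the parts of $\Delta$ and $\Sigma_t$ in each open face. The function $\widehat g(t,q)=p^{-1}g(t,\chi_t(q))$ is measurable in $t$ and, for almost every $t$, is $C^1$ in $q\in\Delta$ with $\norm{\widehat g}+\norm{\DD\widehat g}\le C\nu_{M_*}(t)$. If $\Psi$ is the process generated on $\Delta$ by
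\begin{equation}\label{eq:replicator}
\dot q_i=q_i\bigl(\widehat g_i(t,q)-q\cdot\widehat g(t,q)\bigr),
\end{equation}
then
\[
\Phi(t;s,\chi_s(q))=\chi_t(\Psi(t;s,q)),\qquad s,t\in\RR,\ q\in\Delta .
\]
If $g$ is periodic or autonomous, then so is \eqref{eq:replicator}.
\end{theorem}

\begin{proof}
The inverse of $\chi_t$ is $x\mapsto x^{1/p}/\norm{x^{1/p}}_1$, which is continuous on $\Sigma_t$ and smooth on each open face. We have $\chi_t(q)=q^p/\widehat N_t(q)^p$. This is continuous in $(t,q)$. By Proposition~\ref{prop:power} it is $C^1$ in $q$, with derivative bounded on $\Delta$ uniformly in $t$. The assertions about $\widehat g$ follow, and so \eqref{eq:replicator} has unique solutions.

Let $x(t)=\Phi(t;s,\chi_s(q))\in\Sigma_t$ and $z=x^{1/p}$. By \eqref{eq:exp}, $\dot z_i=p^{-1}z_ig_i(t,x(t))$. Hence $q(t)=z(t)/\norm{z(t)}_1$ satisfies $x(t)=\chi_t(q(t))$ and solves \eqref{eq:replicator} with $q(s)=q$. Finally, $N_t$ inherits every period of $g$.
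\end{proof}

\section{Examples}\label{sec:examples}

All three systems below are autonomous, so we drop the index $t$.

\subsection{Strict monotonicity does not give smoothness}

Let $d=2$ and
\[
g_1=1-x_1-\tfrac12(x_2-1)^3,\qquad g_2=1-x_2-\tfrac12(x_1-1)^3 .
\]
This system satisfies H1--H4 and H4$'$. Hypothesis H5 fails only because, for $i\ne j$, $\partial_jg_i$ vanishes on the line $x_j=1$. The equilibrium $\ev$ belongs to $\Sigma$.

Consider the convex polygon $\Omega=\{x\in C_+:x_1+2x_2\le3,\ 2x_1+x_2\le3\}$. On its edge $x=(1-\xi,1+\xi/2)$, $0\le\xi\le1$,
\[
\dot x_1+2\dot x_2=\xi(1-\xi)\Bigl(1-\frac{\xi^2}{16}-\bigl(1+\tfrac\xi2\bigr)(1+\xi)\Bigr)\le0 ,
\]
and the other slanted edge is symmetric to this one. So $\Omega$ is forward invariant. It contains a neighbourhood of $0$ in $C_+$, so it contains $\Gamma\setminus\Sigma$ by Theorem~\ref{thm:existence}(i), and hence $\Gamma$. Thus
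\[
N(x)\ge\tfrac13\max\{x_1+2x_2,\ 2x_1+x_2\},
\]
with equality at $\ev$. Therefore $N$ is not differentiable at $\ev$, and $\Sigma$ has an interior corner. So H5 cannot be replaced by H4$'$ in Theorem~\ref{thm:main}, even for polynomial $g$.

\subsection{There is no universal H\"older exponent}

Let $g_1=1-x_1-\varepsilon x_2$ and $g_2=1-\varepsilon x_1-x_2$, with $0<\varepsilon<1/3$. All of H1--H6 hold. Invariant curves of planar systems of this type can be found in closed form; compare \cite{CB}.

Put $\mu=(1+\varepsilon)/(1-\varepsilon)\in(1,2)$, $R=x_1+x_2$ and $\xi=(x_1-x_2)/R$. Then
\[
\dot R=R\Bigl(1-\frac{\mu+\xi^2}{\mu+1}R\Bigr),\qquad\dot\xi=-\frac{R\,\xi(1-\xi^2)}{\mu+1}.
\]
So $\Sigma$ is the graph of a bounded even function $R(\xi)$ that satisfies
\[
\xi(1-\xi^2)R'=(\mu+\xi^2)R-(\mu+1).
\]
The only solution on $(0,1)$ that is bounded near $\xi=1$ is
\[
R(\xi)=(\mu+1)\,\xi^\mu(1-\xi^2)^{-(\mu+1)/2}\int_\xi^1s^{-\mu-1}(1-s^2)^{(\mu-1)/2}\dd s .
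\]
As $\xi\searrow0$, the integral equals $\xi^{-\mu}/\mu-k+o(1)$, where
\[
k=\frac1\mu+\int_0^1s^{-\mu-1}\bigl(1-(1-s^2)^{(\mu-1)/2}\bigr)\dd s\in(0,\infty).
\]
Hence $R(\xi)=R(0)-(\mu+1)k\abs{\xi}^\mu+o(\abs{\xi}^\mu)$. At the interior equilibrium, $\Sigma$ is therefore not $C^{1,\alpha}$ for any $\alpha>\mu-1=2\varepsilon/(1-\varepsilon)$. In particular it is not $C^2$, and the exponent in Theorem~\ref{thm:main}(iii) must depend on the system.

\subsection{Asymptotic phase can fail under weak competition}

Under H4 alone, both \cite{BM} and Theorem~\ref{thm:existence}(iv) give asymptotic phase only for points of $\Gamma$. We show that this restriction is necessary, by coupling the neutral May--Leonard system \cite{ML} to a fourth species.

Write $x'=(x_1,x_2,x_3)$ and $R=x_1+x_2+x_3$, and let
\[
g_i=2-x_4-R-(Bx')_i\quad(i\le3),\qquad g_4=(1-x_4)^3,\qquad
B=\frac12\begin{pmatrix}0&1&-1\\-1&0&1\\1&-1&0\end{pmatrix}.
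\]
Hypotheses H1--H4 hold. Solutions with $x_4>1$ are unbounded in backward time, so $x_4\le1$ on $\Sigma$. With $q=x'/R$,
\[
\dot R=R(2-x_4-R),\qquad\dot q_i=-Rq_i(Bq)_i .
\]
Thus $q$ follows the flow of $\dot q_i=-q_i(Bq)_i$, run with the clock $\int_0^tR$. The interior orbits of that flow, other than the barycentre, are periodic; they are the level curves of $q_1q_2q_3$.

Take a solution $x(\cdot)\gg0$ with $x_4(0)>1$ and with $q(0)$ different from the barycentre. Then $x_4\to1$ and $R\to1$. Since $\frac{\mathrm d}{\mathrm dt}(x_4-1)^{-1}=x_4(x_4-1)$, we have $\int_0^\infty(x_4-1)\dd t=\infty$.

Suppose that a solution $y(\cdot)$ in $\Sigma$ satisfies $\norm{x(t)-y(t)}\to0$, and denote its variables by $\widetilde R$ and $\widetilde q$. Then $\widetilde R\to1$ and $\norm{q-\widetilde q}\to0$, so $q$ and $\widetilde q$ lie on the same periodic orbit. Integrating the equations for $\log R$ and $\log\widetilde R$, and using $y_4\le1$, we get
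\[
\int_0^t(\widetilde R-R)\dd\tau=\int_0^t(x_4-y_4)\dd\tau+O(1)\longrightarrow\infty .
\]
So at arbitrarily large times $q$ and $\widetilde q$ are half a period apart on that orbit. At those times their distance is at least a fixed positive constant, a contradiction.

\end{document}
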